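\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\com}{\mathrm{Comm}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ram}{\mathrm{Ram}}

\title{Galois orbits of arithmetic surface groups\\ and their Belyaev completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be an arithmetic Fuchsian surface group. D\v{z}ambi\'c and Gonz\'alez-Diez proved that the Belyaev completion $G$ of its commensurator is a Galois invariant. In the first part of this paper we show that $G$ is a complete invariant of the Galois orbit of the commensurability class of $\Gamma$. If $\Gamma$ is a congruence group, the pair $(G,\widehat\Gamma)$ is a complete invariant of the Galois orbit of the curve $\HH/\Gamma$ itself.

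In the second part we show that the congruence hypothesis cannot be removed. In every arithmetic commensurability class the automorphisms of $G$ induced by the Galois action have infinite index in $\aut(G)$, and arbitrarily many Galois orbits of curves share the same pair.
\end{abstract}

\section{Introduction and statement of results}

By a \emph{surface group} we mean a torsion-free cocompact Fuchsian group $\Gamma<PSL_2(\R)$. The quotient $X_\Gamma=\HH/\Gamma$ is a complex projective curve. An element $\sigma\in\Gal(\C/\Q)$ carries it to a curve $X_\Gamma^\sigma$, whose uniformising group, defined up to conjugacy, is written $\Gamma^\sigma$. The finite index subgroups of $\Gamma$ form a base of neighbourhoods of the identity for a topology on the commensurator $\com(\Gamma)$. The resulting locally compact group $\overline{\com(\Gamma)}$ is the \emph{Belyaev completion} \cite{Be}. It contains the profinite completion $\widehat\Gamma$ as an open subgroup, and we call
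$$\big(\,\overline{\com(\Gamma)},\ \widehat\Gamma\,\big)$$
the \emph{Belyaev pair} of $\Gamma$. Isomorphisms of pairs are understood to be topological.

Building on work of Odden \cite{Od}, D\v{z}ambi\'c and Gonz\'alez-Diez \cite{DG} identified $\overline{\com(\Gamma)}$ with the automorphism group of the solenoid of $X_\Gamma$. They deduced that $\Gamma$ and $\Gamma^\sigma$ have isomorphic Belyaev pairs. For arithmetic $\Gamma$, with invariant trace field $k\Gamma$ and invariant quaternion algebra $A\Gamma$, their final result \cite[Theorem 29]{DG} lists five Galois invariants: the group $\overline{\com(\Gamma)}$, the conjugacy class of $k\Gamma$, the periods of $\com(\Gamma)$, the solvability of certain quadratic equations in $A\Gamma$, and the property of being a congruence group.

We ask for the converse: which Galois orbits does the completion tell apart? In the non-arithmetic case it depends only on the signature of the Fuchsian group $\com(\Gamma)$, so all surface groups below are arithmetic.

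\subsection{What the completion determines}

We will prove the following (Theorems \ref{classes} and \ref{congruence}).
\begin{itemize}
\item $\overline{\com(\Gamma)}$ and $\overline{\com(\Gamma')}$ are isomorphic, even as abstract groups, if and only if $\Gamma'$ is commensurable, up to conjugacy, with some $\Gamma^\sigma$.
\item If $\Gamma$ is a congruence group, then $X_\Gamma$ and $X_{\Gamma'}$ are Galois conjugate if and only if $\Gamma$ and $\Gamma'$ have isomorphic Belyaev pairs.
\end{itemize}
In particular the first invariant of \cite{DG} determines the next three, and the pair determines all five.

The closest earlier converse known to us is due to Kucharczyk \cite{Ku}. He showed that an isomorphism of discrete arithmetic Fuchsian groups respecting congruence subgroups is a conjugation in $PGL_2(\R)$. He also observed that groups with different trace fields can have the same congruence completion away from finitely many primes \cite[Remark 10.2]{Ku}. We apply Margulis' superrigidity theorem at each finite place, as Kammeyer and Kionke do for profinite completions of higher rank lattices \cite{KK}. This gives only local information. The global field is then recovered from the centralisers of involutions in $\overline{\com(\Gamma)}$, which turn out to be discrete.

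\subsection{What the completion does not determine}

The natural hope is that every automorphism of $\overline{\com(\Gamma)}$ comes from the Galois action. This would be an analogue of the Grothendieck--Teichm\"uller conjecture, with Hecke correspondences in place of the maps of the Teichm\"uller tower. It would make the pair a complete invariant of all arithmetic curves. We show that it fails in every commensurability class (Theorem \ref{failure}).
\begin{itemize}
\item The automorphisms of $\overline{\com(\Gamma)}$ induced by the Galois action, together with the inner ones, form a subgroup of infinite index in the group of topological automorphisms.
\item Every congruence curve has, for every $m$, unramified covers $X_1,\dots,X_m$ with isomorphic Belyaev pairs, no two of which are Galois conjugate.
\end{itemize}

The main step is an extension theorem (Theorem \ref{extension}). It turns certain automorphisms of one open subgroup into automorphisms of the whole completion, and it needs no case of the congruence subgroup problem. Two of its ingredients adapt known ideas. Lemma \ref{lift} is a profinite orbifold version of Turaev's count of lifts of surface group homomorphisms \cite{Tu}, used in the manner of Gasch\"utz's lemma. Lemma \ref{cube} is modelled on the description of intersections of normal subgroups by Ellis and Mikhailov \cite{EM}. Both are proved here in full.

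\section{Preliminaries}

\subsection{Arithmetic groups and their completions}\label{setup}

We refer to \cite{MR} and \cite{DG} for this subsection. Fix an arithmetic surface group $\Gamma$ and put $(k,A)=(k\Gamma,A\Gamma)$. Thus $k\subset\R$ is totally real, and $A$ is split at this real place and ramified at the others. The subfield $k$ and the set $\Ram_fA$ of ramified finite places determine $\Gamma$ up to commensurability and conjugacy. We write
$$\Lambda=\com(\Gamma)=A^+/k^*,\qquad G=\overline{\com(\Gamma)},$$
where $A^+$ is the group of elements with totally positive reduced norm. The group $\Lambda$ is countable and is dense both in $PSL_2(\R)$ and in $G$. The rules $\Delta\mapsto\widehat\Delta$ and $K\mapsto K\cap\Lambda$ are inverse bijections between the subgroups of $\Lambda$ commensurable with $\Gamma$ and the compact open subgroups of $G$. Objects attached to a second group $\Gamma'$ carry a prime.

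Let $\mathbb A$ be the ring of finite ad\`eles of $k$. Put $A_f=A\otimes_k\mathbb A$ and $\cG=A_f^*/\overline{k^*}$, where the bar denotes closure in $\mathbb A^*$. The inclusion $\Lambda\subset\cG$ extends to a continuous homomorphism
$$\kappa:G\longrightarrow\cG .$$
For $\cK<\cG$ compact and open, $\Gamma_\cK=\Lambda\cap\cK$ is commensurable with $\Gamma$ and $\widehat\Gamma_\cK=\kappa^{-1}(\cK)$. The principal congruence subgroups of \cite{DG} are the groups $\Gamma_\cK$ for $\cK$ in a base of neighbourhoods of $1$. Hence the \emph{congruence groups} are exactly the $\Gamma_\cK$. The \emph{congruence kernel} $C=\ker\kappa=\bigcap_\cK\widehat\Gamma_\cK$ is compact and is not open. Every open subgroup containing $C$ contains some $\widehat\Gamma_\cK$.

The group $G$ acts from the left on the solenoid
$$\mathcal H=(G\times\HH)/\Lambda,\qquad [g\lambda,z]=[g,\lambda z].$$
This is the inverse limit of the curves $K\backslash\mathcal H=\HH/(K\cap\Lambda)$, with $K$ compact and open. Let $\cF$ be the union of their function fields, that is, the maximal unramified extension of $\C(X_\Gamma)$. In terms of function fields, \cite[Theorem 7 and Proposition 8]{DG} say that $G=\aut(\cF/\C)$.

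Let $\widetilde G$ be the group of all automorphisms of $\cF$ that map $\C$ onto itself. It acts on $G$ by conjugation, and we call the resulting topological automorphisms \emph{Galois automorphisms}. They include the inner ones. A semilinear isomorphism between two function fields extends to their maximal unramified extensions. So two surface groups commensurable with $\Gamma$ uniformise Galois conjugate curves if and only if their closures in $G$ are conjugate under $\widetilde G$.

\subsection{Three results from the literature}

\begin{proposition}[Margulis]\label{margulis}
Let $Q$ be a quaternion algebra over a field $F$ of characteristic zero, and let $\delta:\Lambda\to Q^*/F^*$ be a homomorphism whose image contains an element of infinite order. Then $\delta$ is induced by a field embedding $j:k\to F$ and an isomorphism of $F$-algebras $A\otimes_{k,j}F\cong Q$.
\end{proposition}

\begin{proof}
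The group $\Lambda$ is an increasing union of $\Sigma$-arithmetic subgroups $\Lambda_\Sigma$ of $PGL_1(A)$, with $\Sigma$ a finite set of places and the $\Sigma$-rank at least $2$. By \cite[Chapter VIII, Theorems (A) and (C)]{Ma}, every non-trivial normal subgroup of $\Lambda_\Sigma$ has finite index, and every homomorphism $\Lambda_\Sigma\to Q^*/F^*$ with Zariski dense image is induced by a unique embedding and isomorphism as in the statement. For large $\Sigma$ the group $\delta(\Lambda_\Sigma)$ is infinite, so $\delta$ is injective on $\Lambda_\Sigma$. The image is then not virtually solvable, hence is Zariski dense. By uniqueness the result does not depend on $\Sigma$.
\end{proof}

The second result combines Shimura's canonical models with the theorem of Doi and Naganuma \cite{DN}. We use the form given in \cite[\S1.2 and \S3.1]{YZZ}. For a real embedding $\iota$ of $k$, let $A(\iota)$ be the quaternion $k$-algebra which has the same finite ramification as $A$ and for which $\iota$ is the only split real place. Identify $A(\iota)_f$ with $A_f$.

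\begin{proposition}\label{shimura}
There is a projective system of connected curves $M_\cK$ over $k$, indexed by the compact open subgroups $\cK<\cG$, such that for every $\iota$, compatibly with $\cK$,
$$(M_\cK\times_{k,\iota}\C)(\C)=A(\iota)^+\backslash\,\HH\times\cG/\cK .$$
\end{proposition}

In \cite{YZZ} the level is a compact open subgroup of $A_f^*$. The case of a general $\cK$ follows by dividing by a finite group, since $\cG$ acts on the system. The identification $A(\iota)_f\cong A_f$ is immaterial, because any two differ by an inner automorphism.

The third result follows from the theorems of Jacquet--Langlands and Gelbart--Jacquet; see \cite{Vi}.

\begin{proposition}\label{gap}
On a curve uniformised by a congruence surface group, every non-zero eigenvalue of the Laplacian is at least $3/16$.
\end{proposition}

\subsection{Profinite groups}\label{profinite}

Subgroups of profinite groups, including commutator subgroups, are taken to be closed, and cohomology is continuous. See \cite{RZ,Se} for what follows.

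A profinite surface group $E$ has the same cohomology with finite coefficients as the discrete group. So $E$ is torsion-free, and $H^2(E,\mathbb F_p)\cong\mathbb F_p$ is spanned by cup products of classes of degree one. The restriction of $H^2(E,\mathbb F_p)$ to an open subgroup of index divisible by $p$ is zero. It follows that every subgroup of $[E,E]$ has cohomological dimension at most $1$, that is, it is \emph{projective}.

Subgroups of projective groups are projective. For a normal subgroup $N$ of a projective group $P$, the five term exact sequence gives the following two facts.
\begin{enumerate}
\item[(P1)] If $N$ is perfect, then $P/N$ is projective.
\item[(P2)] If $P$ is perfect, then $N=[N,P]$ if and only if $H^2(P/N,\C^*)=0$.
\end{enumerate}

\section{Isomorphisms between Belyaev completions}

\subsection{Involutions}

\begin{lemma}\label{involution}
An element $t\in G$ of order two has exactly one fixed point in $\mathcal H$. Consequently its centraliser is conjugate in $G$ to a subgroup of $\Lambda$.
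\end{lemma}

\begin{proof}
Let $E$ run through the torsion-free compact open subgroups normalised by $t$. They form a base of neighbourhoods of $1$. Put $\Delta=\Lambda\cap E\langle t\rangle$. Since $\widehat\Delta$ has torsion, $\Delta$ is not a surface group. So the set of fixed points of $t$ on the curve $E\backslash\mathcal H$ is finite and non-empty. Passing to the limit we obtain a fixed point in $\mathcal H$.

Suppose that there are two, and choose $E$ so that their images in $E\backslash\mathcal H$ differ. Write them as $[e_i,z_i]$ with $e_i\in E$, for $i=1,2$. Then $t_i=e_i^{-1}te_i$ lies in $\Delta$ and fixes $z_i$. The points $z_1,z_2$ give different cone points of $\HH/\Delta$, which has signature $(h;2,\dots,2)$ with, say, $r$ cone points.

There is a finite quotient of $\Delta$ in which $t_2$ dies and $t_1$ survives. If $r\ge3$, map to $\Z/2$, sending the first and third elliptic generators to the non-trivial element. If $r=2$, then $h\ge1$. In that case map to the quaternion group, sending one pair of hyperbolic generators to $i,j$ and the first elliptic generator to $-1$. In both cases send all other generators to the identity. This contradicts the fact that $t_1$ and $t_2$ are conjugate in $\widehat\Delta$.

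Finally, the centraliser of $t$ fixes the unique fixed point $[g,z]$, so it lies in $g\Lambda g^{-1}$.
\end{proof}

\subsection{Rigidity modulo the congruence kernel}

\begin{proposition}\label{rigid}
Let $\phi:G\to G'$ be an isomorphism of abstract groups.
\begin{enumerate}
\item There is a field isomorphism $j:k\to k'$ carrying $\Ram_fA$ onto $\Ram_fA'$.
\item If $\phi$ is a topological isomorphism, there is an isomorphism of topological rings $\eta:A_f\to A'_f$ extending $j$ such that $\kappa'\phi=\eta\kappa$. In particular $\phi(C)=C'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\lambda\in\Lambda$ be elliptic, represented by $x\in A^+$. The pure quaternion $x-\bar x$ has totally positive norm, so it represents an involution of $\Lambda$ commuting with $\lambda$. By Lemma \ref{involution}, applied in $G'$,
\begin{equation}\label{elliptic}
\phi(\lambda)\ \text{ is conjugate in $G'$ to an element }\ \lambda'\in\Lambda'.
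\end{equation}

For a quaternion $x$ of norm $n(x)\ne0$ put $\tau(x)=\tr(x)^2/n(x)$. This function is invariant under scaling and conjugation. Take a pure quaternion $y\in A^+$, of norm $d$. For $a\in k^*$ the element $a+y\in A^+$ is elliptic, and $4/\tau(a+y)=1+d/a^2$. Hence the values of $\tau$ on elliptic elements generate the field $k$. Since $\tau$ takes only finitely many values on torsion elements of $\Lambda$, there are also elliptic elements of infinite order.

For a finite place $w$ of $k'$, let $\delta_w:\Lambda\to A_w'^*/k_w'^*$ be the $w$-component of $\kappa'\phi$. By (\ref{elliptic}) its image contains an element of infinite order. By Proposition \ref{margulis} it is induced by an embedding $j_w:k\to k'_w$ and an isomorphism $\eta_w:A\otimes_{k,j_w}k'_w\to A'_w$. For elliptic $\lambda$ we obtain
$$j_w(\tau(\lambda))=\tau(\delta_w(\lambda))=\tau(\lambda')\in k',$$
and the right hand side does not depend on $w$. So all the $j_w$ are equal to one embedding $j:k\to k'$. By symmetry $k$ and $k'$ have the same degree, so $j$ is an isomorphism. The maps $\eta_w$ are now isomorphisms $A_v\to A'_w$, where $v=j^{-1}(w)$. This proves (1).

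(2) Choose maximal orders $\mathcal O\subset A$ and $\mathcal O'\subset A'$. The image of the norm one group $\mathcal O^1$ in $G$ is relatively compact, and so is its image under $\kappa'\phi$. Hence $\eta_w(\mathcal O^1)\subset k_w'^*\mathcal O_w'^*$ for almost all $w$. Taking norms gives $\eta_w(\mathcal O^1)\subset\mathcal O'_w$. For almost all $v$ the set $\mathcal O^1$ spans $\mathcal O_v$, so $\eta_w(\mathcal O_v)=\mathcal O'_w$ for almost all $w$. Thus $\eta=(\eta_w)$ is a topological isomorphism $A_f\to A'_f$. It extends $j$, so it induces an isomorphism $\cG\to\cG'$.

By construction $\kappa'\phi(\lambda)=\zeta(\lambda)\,\eta\kappa(\lambda)$ for a homomorphism $\zeta$ from $\Lambda$ to the central subgroup $\mathbb A'^*/\overline{k'^*}$. Let $\lambda$ be elliptic and represented by $x$ with $\tr(x)\ne0$. Let $x'$ represent $\lambda'$ and let $z\in\mathbb A'^*$ represent $\zeta(\lambda)$. By (\ref{elliptic}), $z\eta(x)$ is conjugate to $cx'$ for some $c\in\overline{k'^*}$. Taking traces gives $z\,j(\tr x)=c\tr x'$, whence $\zeta(\lambda)=1$.

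These elements $\lambda$ generate $\Lambda$, since they are the points of a dense subgroup of the connected group $PSL_2(\R)$ that lie in a non-empty open set. So $\zeta=1$, and $\kappa'\phi=\eta\kappa$ on $G$ by continuity.
\end{proof}

\subsection{Complete invariants}

\begin{theorem}\label{classes}
For arithmetic surface groups $\Gamma$ and $\Gamma'$ the following are equivalent.
\begin{enumerate}
\item $\overline{\com(\Gamma)}$ and $\overline{\com(\Gamma')}$ are isomorphic as abstract groups.
\item They are isomorphic as topological groups.
\item Some field isomorphism $k\Gamma\to k\Gamma'$ carries $\Ram_fA\Gamma$ onto $\Ram_fA\Gamma'$.
\item $\Gamma'$ is commensurable, up to conjugacy, with $\Gamma^\sigma$ for some $\sigma\in\Gal(\C/\Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(4)\Rightarrow(2)$ is \cite[Theorem 10]{DG}, and $(2)\Rightarrow(1)$ is trivial. Proposition \ref{rigid} gives $(1)\Rightarrow(3)$. Assume (3) and extend the field isomorphism to $\sigma\in\Gal(\C/\Q)$. By the theorem of Doi and Naganuma, in the form \cite[Theorem 16]{DG}, we have $k\Gamma^\sigma=\sigma(k\Gamma)$ and $\Ram_fA\Gamma^\sigma=\sigma(\Ram_fA\Gamma)$. These are the invariants of $\Gamma'$, so (4) holds.
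\end{proof}

\begin{theorem}\label{congruence}
Let $\phi:G\to G'$ be a topological isomorphism. There is a single $\sigma\in\Gal(\C/\Q)$ such that, for every congruence surface group $\Delta<\Lambda$, the group $\phi(\widehat\Delta)\cap\Lambda'$ is a congruence group uniformising $X_\Delta^\sigma$.

In particular, if $\Gamma$ is a congruence group, then $X_\Gamma$ and $X_{\Gamma'}$ are Galois conjugate if and only if $\Gamma$ and $\Gamma'$ have isomorphic Belyaev pairs.
\end{theorem}

\begin{proof}
Let $j$ and $\eta$ be as in Proposition \ref{rigid}. Then
$$\phi(\widehat\Gamma_\cK)=\phi(\kappa^{-1}\cK)=\kappa'^{-1}(\eta\cK),\qquad\text{so}\qquad \phi(\widehat\Gamma_\cK)\cap\Lambda'=\Gamma'_{\eta\cK}.$$
Regard $j$ as a real embedding of $k$. Then $A'$, viewed as a $k$-algebra, is $A(j)$, and $\eta$ identifies $A_f$ with $A(j)_f$. By Proposition \ref{shimura}, the curves $\HH/\Gamma_\cK$ and $\HH/\Gamma'_{\eta\cK}$ are the components containing $\HH\times\{1\}$ in the base changes of $M_\cK$ along the inclusion and along $j$. Both are therefore geometric components of the connected $\Q$-scheme $M_\cK$.

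The elements of $\Gal(\overline\Q/\Q)$ taking the first component to the second form a non-empty closed set, which shrinks with $\cK$. By compactness one element works for all $\cK$, and we extend it to $\C$.

This proves the first assertion and the ``if'' part of the second. The ``only if'' part is \cite[Proposition 9 and Theorem 10]{DG}.
\end{proof}

\section{Construction of automorphisms of $\overline{\com(\Gamma)}$}

In this section and the next we fix a congruence surface group $\Gamma_0<\Lambda$, so that $C\subset\widehat\Gamma_0$. We put $R=[C,C]$. This is a compact normal subgroup of $G$, and it is projective by \S\ref{profinite}.

We also fix the Mathieu group $S=M_{11}$, of order $2^4\cdot3^2\cdot5\cdot11$. It is simple, with trivial Schur multiplier and no outer automorphisms. It has a pair $\vartheta\ne\bar\vartheta$ of irreducible characters of degree $10$ with character field $\Q(\sqrt{-2})$; see \cite{At}.

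\subsection{A simple quotient with compact stabiliser}

\begin{lemma}\label{character}
There is a continuous character $\chi:\widehat\Gamma_0\to\Q/\Z$ such that $C_\chi=C\cap\ker\chi$ has compact open normaliser in $G$.
\end{lemma}

\begin{proof}
We first show that a real harmonic $1$-form $\nu$ on a congruence curve, with integral periods and $\|\nu\|_\infty<1/50$, is zero. The function $F=\exp(2\pi i\int\nu)$ is well defined on the curve. If $\square$ is the non-negative Laplacian, then $\square F=4\pi^2|\nu|^2F$. By Proposition \ref{gap},
$$\tfrac3{16}\langle\square F,F\rangle\le\|\square F\|^2\le4\pi^2\|\nu\|_\infty^2\,\langle\square F,F\rangle .$$
Hence $\langle\square F,F\rangle=0$ and $\nu=0$.

Now choose a real harmonic form $\omega\ne0$ on $X_{\Gamma_0}$ with rational periods and $\|\omega\|_\infty<1/100$, and pull it back to $\HH$. Its periods modulo $\Z$ define $\chi$. Suppose that $\lambda\in\Lambda$ fixes $\chi|_C$. Then the characters $\chi$ and $\chi(\lambda\,\cdot\,\lambda^{-1})$ agree on an open subgroup containing $C$, hence on a congruence surface group. The form $\lambda^*\omega-\omega$ has integral periods on the corresponding curve, so $\lambda^*\omega=\omega$.

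The stabiliser of $\omega$ in $PSL_2(\R)$ is a proper closed subgroup containing $\Gamma_0$. It is therefore discrete and contains $\Gamma_0$ with finite index. The stabiliser of $\chi|_C$ in $G$ is open, so it is the closure of its intersection with $\Lambda$, and we conclude that it is compact. It has finite index in the normaliser of $C_\chi$.
\end{proof}

\begin{proposition}\label{quotient}
There are an open subgroup $H$ with $R\subset H\subset\widehat\Gamma_0$ and an epimorphism $\rho:H\to S$ such that $\rho(R)=S$ and the normaliser in $G$ of $B=R\cap\ker\rho$ is exactly $H$.
\end{proposition}

\begin{proof}
Let $H_0$ be the normaliser of $C_\chi$. Put $H=C_\chi E$, where $E\subset\ker\chi$ is an open normal subgroup of $H_0$. Then $H$ is torsion-free and normal in $H_0$, and $H\cap C=C_\chi\supset R$. The genus $g$ of $H\cap\Lambda$ tends to infinity as $E$ shrinks.

We claim that for large $g$ there is an epimorphism $\rho:H\to S$ whose kernel has normaliser $H$ in $H_0$. There are at least $\epsilon|S|^{2g}$ epimorphisms, with $\epsilon>0$ independent of $g$. Indeed, one may send the first pair of standard generators to generators of $S$, reserve a bounded number of pairs to satisfy the surface relation, and map the others arbitrarily.

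Suppose that the normaliser of $\ker\rho$ in $H_0$ is larger than $H$. Then it contains a group $H_1$ in which $H$ has prime index $p$, and $\rho$ extends to $H_1$ because $\aut(S)=S$. The group $H_1\cap\Lambda$ has signature $(h;p,\dots,p)$ with $r$ cone points. The Riemann--Hurwitz formula gives $2h\le g+1$ and $2h+r\le2g+2$. So the number of homomorphisms $H_1\to S$ is at most
$$|S|^{2h}(|S|-1)^r\le|S|^{g+1}(|S|-1)^{g+1}.$$
By Hurwitz's bound there are at most $84(g-1)$ groups $H_1$. The claim follows.

By Dickson's list of the subgroups of $PGL_2(\mathbb F_q)$, every non-abelian composition factor of a compact subgroup of $\cG$ is of the form $PSL_2(\mathbb F_{q'})$. Since $H/R$ is an extension of $\kappa(H)$ by an abelian group, $S$ is not a quotient of it. So $\rho(R)=S$, and $\ker\rho$ is the centraliser of $R/B$ in $H$. It follows that $N_G(B)\cap H_0=H$. As $C\subset H_0$, we get $N_G(B)\cap C=C_\chi$. Hence $N_G(B)$ normalises $C_\chi$. It is thus contained in $H_0$, and equals $H$.
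\end{proof}

Let $B_i$, $i\in I=G/H$, be the conjugates of $B$ in $G$, with $B_0=B$. The normal subgroups of $R$ not contained in $B_i$ map onto $R/B_i\cong S$. This family is closed under commutators, hence under finite intersections. By compactness it has a smallest member $L_i$, and $L_i$ is perfect. We have $L_i\subset B_j$ for $j\ne i$, and each open normal subgroup of $R$ contains all but finitely many $L_i$. For a finite set $J\subset I$ define
$$D=\langle L_i: i\in I\rangle,\qquad N_J=\langle L_i:i\notin J\rangle .$$
These groups are perfect and projective. Moreover $D$ is normal in $G$, $gN_Jg^{-1}=N_{gJ}$ for $g\in G$, and $\bigcap_JN_J=1$. Also $N_J\subset B_i$ for $i\in J$.

\begin{lemma}\label{canonical}
An automorphism of $D$ that preserves $D\cap B_i$ for every $i\in J$ preserves $N_J$.
\end{lemma}

\begin{proof}
The smallest normal subgroup of $D$ not contained in $B_i$ is normalised by $R$, so it equals $L_i$. Hence the automorphism preserves $L_i$ for $i\in J$. A normal subgroup $N$ of $D$ with $N\prod_{j\in J}L_j=D$ is not contained in any $B_i$ with $i\notin J$, so it contains $N_J$. Thus $N_J$ is the smallest such subgroup, and it is preserved too.
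\end{proof}

\subsection{Perfect normal subgroups of projective groups}

\begin{lemma}\label{cube}
Let $P_1,\dots,P_n$ be perfect normal subgroups of a projective profinite group $P$, and put $T=P_1\cap\dots\cap P_n$.
\begin{enumerate}
\item[(a)] If $x_1,\dots,x_n\in P$ satisfy $x_i\equiv x_j \pmod{P_iP_j}$ for all $i,j$, there is $x\in P$ with $x\equiv x_i\pmod{P_i}$ for all $i$.
\item[(b)] $T=[T,P_1\cdots P_n]$.
\item[(c)] $TM=\bigcap_iP_iM$ for every perfect normal subgroup $M$ of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, for all $P$ at once. The case $n=1$ is trivial. Let $n\ge2$ and put $T_i=\bigcap_{j\ne i}P_j$.

(a) Choose $y\equiv x_i\pmod{P_i}$ for all $i<n$. By (c) for $n-1$ subgroups, $y^{-1}x_n\in\bigcap_{i<n}P_iP_n=T_nP_n$. So we may take $x=ya$ for a suitable $a\in T_n$.

(b) We may assume that $P=P_1\cdots P_n$. For $\Theta\subset\{1,\dots,n-1\}$ put $P_\Theta=\prod_{i\in \Theta}P_i$. By (P1) the groups $P/P_\Theta$ and $P/P_\Theta P_n$ are projective. We construct homomorphic sections
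$$s_\Theta:P/P_\Theta P_n\longrightarrow P/P_\Theta$$
such that $s_\Theta$ induces $s_{\Theta'}$ whenever $\Theta\subset \Theta'$. We proceed by descending induction on $\Theta$. For each $j\in\{1,\dots,n\}\setminus \Theta$ we already have a homomorphism $P/P_\Theta P_n\to P/P_\Theta P_j$: it is given by $s_{\Theta\cup\{j\}}$ if $j<n$, and it is the identity if $j=n$. These maps are pairwise compatible. By (a), applied in $P/P_\Theta$, they define a homomorphism into $P/\bigcap_{j\notin \Theta}P_\Theta P_j$. By projectivity it lifts to the required $s_\Theta$.

The section $s_\emptyset$ gives an idempotent endomorphism $e$ of $P$ with kernel $P_n$, such that $e(P_j)\subset P_j$ for $j<n$. Hence
$$P=P_n\rtimes e(P),\qquad T_n=T\rtimes e(T_n).$$
As $P_n$ is perfect, the three subgroups lemma gives
$$[T_n,P_n]\subset[[T_n,P_n],P_n]\subset[T,P].$$
So the group $Z=[T,P]\,e(T_n)$ is normalised by $P_n$ as well as by $e(P)$, and is normal in $P$. The quotient $T_n/Z\cong T/[T,P]$ is central in $P/Z$. But $T_n=[T_n,P]$ by induction. Therefore $T=[T,P]$.

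(c) Denote images in the projective group $P/M$ by a bar, and put $T^*=\bigcap_i\overline{P_i}$. By induction $T^*\subset\overline{T_i}$ for each $i$. Using (b) in $P/M$ we get
$$T^*=\prod_i[T^*,\overline{P_i}]\subset\prod_i\overline{[T_i,P_i]}\subset\overline T .$$
The opposite inclusion is clear.
\end{proof}

\subsection{Lifting over one Fuchsian group}

Let $K$ be a compact open subgroup of $G$ containing $D$, let $\Delta=K\cap\Lambda$, and let $N\subset D$ be normal in $K$. A \emph{$\Delta$-cocycle} with values in $D/N$ is a map $c:\HH\times\HH\to D/N$ satisfying
$$c(x,y)c(y,z)=c(x,z),\qquad c(\delta x,\delta y)=\delta\, c(x,y)\,\delta^{-1}\quad(\delta\in\Delta).$$
No continuity is required. Working on $\HH$ serves to keep track of the elliptic elements.

Fix once and for all a point $o\in\HH$ with trivial stabiliser in $\Lambda$. Put
$$f_c(\delta)=c(o,\delta o)\,\delta,\qquad \mu(z)=c(o,z).$$
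Then $f_c$ is a homomorphism $\Delta\to K/N$. It extends continuously to $K=\widehat\Delta$, it is the identity modulo $D$, and
\begin{equation}\label{mu}
\mu(o)=1,\qquad \mu(\delta z)=f_c(\delta)\,\mu(z)\,\delta^{-1}.
\end{equation}
Conversely, a homomorphism $\Delta\to K/N$ and a map $\mu:\HH\to D/N$ satisfying (\ref{mu}) come from the cocycle $c(x,y)=\mu(x)^{-1}\mu(y)$.

\begin{lemma}\label{degree}
If $c$ is a $\Delta$-cocycle with values in $D$, then $f_c$ is an automorphism of $K$.
\end{lemma}

\begin{proof}
The profinite surface group $E=K\cap\widehat\Gamma_0$ contains $D$, so $f_c(E)\subset E$. As $D$ is perfect, $f_c$ acts trivially on the abelianisation of $E$, hence on $H^2(E,\mathbb F_p)$ for every $p$. By \S\ref{profinite}, $f_c(E)$ lies in no proper open subgroup of $E$. Thus $f_c(E)=E\supset D$, and $f_c$ is surjective. Finitely generated profinite groups are Hopfian.
\end{proof}

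\begin{lemma}\label{lift}
Assume that $N=[N,D]$. Every $\Delta$-cocycle $c$ with values in $D/N$ for which $f_c:K\to K/N$ is surjective lifts to a $\Delta$-cocycle with values in $D$.
\end{lemma}

\begin{proof}
Take a standard presentation
$$\Delta=\Big\langle a_1,b_1,\dots,a_h,b_h,x_1,\dots,x_r\ \Big|\ x_i^{m_i},\ \prod_j[a_j,b_j]\prod_ix_i\Big\rangle,$$
where $[a,b]=aba^{-1}b^{-1}$, and let $z_i\in\HH$ be the fixed point of $x_i$. Choose lifts $\alpha_j\in Da_j$, $\beta_j\in Db_j$ and $d_i\in D$ of $f_c(a_j)$, $f_c(b_j)$ and $\mu(z_i)$. By (\ref{mu}), $\xi_i=d_ix_id_i^{-1}$ lifts $f_c(x_i)$. For $u_j,v_j,w_i\in N$ put
$$W=\prod_j[u_j\alpha_j,v_j\beta_j]\ \prod_iw_i\xi_iw_i^{-1}\ \in N .$$

It suffices to solve $W=1$. A solution gives a lift $\psi:\Delta\to K$ of $f_c$ with $\psi(x_i)=(w_id_i)x_i(w_id_i)^{-1}$. We then lift $\mu$ on a set of orbit representatives containing $o$ and the $z_i$. We use the value $1$ at $o$, the value $w_id_i$ at $z_i$, and arbitrary lifts elsewhere. Formula (\ref{mu}), with $\psi$ in place of $f_c$, extends this lift consistently to $\HH$.

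Let the $u_j,v_j,w_i$ be independent and Haar distributed in $N$, and write $\EE$ for expectation. We claim that, for each continuous irreducible complex representation $\pi$ of $N$, the number $\EE\tr\pi(W)$ does not depend on the cocycle $c$ with $f_c$ surjective, nor on the chosen lifts.

Suppose first that the class of $\pi$ is not $K$-invariant. Choose a finite dimensional continuous representation $\Pi$ of $K$ whose restriction to $N$ contains $\pi$, and let $\Pi_\pi$ be the $\pi$-isotypic part. The $h+r$ factors of $W$ are independent, and the law of each is invariant under conjugation by $N$. So the expectation of each factor under $\Pi$ commutes with $\Pi(N)$ and preserves $\Pi_\pi$. Since $f_c$ is surjective, one of the elements $\alpha_j,\beta_j,\xi_i$ moves the class of $\pi$.
\begin{itemize}
\item If $\xi_i$ does, then $\Pi(w_i\xi_iw_i^{-1})$ maps $\Pi_\pi$ into one fixed isotypic part different from $\Pi_\pi$.
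\item If $\beta_j$ does, write the $j$-th commutator as $(aba^{-1})b^{-1}$ and average first over $a\in N\alpha_j$. The average of $\Pi(aba^{-1})$ commutes with $\Pi(N)$, and $\Pi(b^{-1})$ maps $\Pi_\pi$ into one fixed isotypic part different from $\Pi_\pi$.
\item If $\alpha_j$ does, write the commutator as $a(ba^{-1}b^{-1})$ and average first over $b$, with the same result.
\end{itemize}
In each case the expectation of that factor vanishes on $\Pi_\pi$. Hence $\EE\tr\pi(W)=0$.

Suppose now that the class of $\pi$ is $K$-invariant, and let $m=\dim\pi$. By Clifford theory $\pi$ extends to a locally constant map $\tilde\pi:K\to GL_m(\C)$ with $\tilde\pi(x)\tilde\pi(y)=\gamma(x,y)\tilde\pi(xy)$, where $\gamma$ is a normalised $2$-cocycle of $K/N$. We have $H^1(D/N,\C^*)=0$, and $H^2(D/N,\C^*)=0$ by (P2). So inflation $H^2(K/D,\C^*)\to H^2(K/N,\C^*)$ is surjective. After rescaling $\tilde\pi$ we may assume that $\gamma$ comes from $K/D$. Then
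$$\prod_j[\tilde\pi(u_j\alpha_j),\tilde\pi(v_j\beta_j)]\ \prod_i\tilde\pi(w_id_i)\,\tilde\pi(x_i)\,\tilde\pi(w_id_i)^{-1}=\varepsilon\,\pi(W).$$
Here $\varepsilon$ is a product of values of $\gamma^{\pm1}$ that depends only on the classes of $a_j,b_j,x_i$ modulo $D$. By Schur's orthogonality relations, each commutator has expectation $m^{-2}\,\mathrm{Id}$, and the factor containing $x_i$ has expectation $m^{-1}\tr\tilde\pi(x_i)\,\mathrm{Id}$. Therefore
$$\EE\tr\pi(W)=\varepsilon^{-1}m^{1-2h-r}\prod_i\tr\tilde\pi(x_i),$$
which proves the claim.

For an open normal subgroup $M$ of $N$, the probability that $W\in M$ is
$$|N/M|^{-1}\sum_{\pi\in\mathrm{Irr}(N/M)}\dim\pi\cdot\EE\tr\pi(W).$$
So it is the same for $c$ as for the trivial cocycle. For the latter it is positive, since the defining relation of $\Delta$ gives a solution of $W=1$. Thus the compact set of values of $W$ meets every $M$, and it contains $1$.
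\end{proof}

\subsection{The extension theorem}

From now on $U=\ker\rho$.

\begin{theorem}\label{extension}
Let $c_0$ be an $(H\cap\Lambda)$-cocycle with values in $D\cap B$. There is a topological automorphism $\phi$ of $G$ that preserves $H$ and $U$ and agrees with $f_{c_0}$ on $H/[U,U]$.
\end{theorem}

\begin{proof}
For a finite non-empty set $J\subset I$, let $G_J$ be its stabiliser in $G$ and put $\Lambda_J=G_J\cap\Lambda$. By Proposition \ref{quotient}, $G_J$ is compact and open. It contains $D$ and normalises $N_J$. By induction on $|J|$ we construct $\Lambda_J$-cocycles $c_J$ with values in $D/N_J$ such that:
\begin{enumerate}
\item[(i)] $c_J\equiv c_{J'}\pmod{N_{J'}}$ for $\emptyset\ne J'\subset J$;
\item[(ii)] $c_{\lambda J}(\lambda x,\lambda y)=\lambda\,c_J(x,y)\,\lambda^{-1}$ for all $\lambda\in\Lambda$;
\item[(iii)] $c_J$ is the reduction of a $\Lambda_J$-cocycle with values in $D$.
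\end{enumerate}
It is enough to treat one $J$ in each $\Lambda$-orbit, and to define $c_{\lambda J}$ by (ii). Since $\Lambda$ is transitive on $I$, we start by letting $c_{\{0\}}$ be the reduction of $c_0$. Then $c_{\{i\}}$ is trivial modulo $D\cap B_i$ for every $i$.

Let $|J|\ge2$. Note that $N_{J\setminus\{j\}}=N_JL_j$, and put $T_J=\bigcap_{j\in J}N_JL_j$. We apply Lemma \ref{cube} to the images of the $L_j$, $j\in J$, in $D/N_J$, which is projective by (P1). Part (a) gives
\begin{equation}\label{limit}
D/T_J=\varprojlim_{J'\subsetneq J}D/N_{J'}.
\end{equation}
Part (b), together with the fact that $N_J$ is perfect, gives $T_J=[T_J,D]$. By (i) and (\ref{limit}), the $c_{J'}$ with $J'\subsetneq J$ combine into a unique map $c:\HH\times\HH\to D/T_J$. By (ii) it is a $\Lambda_J$-cocycle.

We check that $f_c$ is surjective. Let $\emptyset\ne J'\subsetneq J$. By (iii) and Lemma \ref{degree}, $f_{c_{J'}}$ lifts to an automorphism $\psi$ of $G_{J'}$ which is the identity modulo $D$. By (i), for each $i\in J'$ we have $\psi(g)g^{-1}\in D\cap B_i$ for all $g\in\Lambda_{J'}$, and hence for all $g\in G_{J'}$. So $\psi$ preserves $D$ and these subgroups $D\cap B_i$. By Lemma \ref{canonical} it preserves $N_{J'}$. Hence the restriction of $f_{c_{J'}}$ to $D$ is the projection to $D/N_{J'}$ followed by an automorphism of that group.

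Two of the homomorphisms $f_c$, $f_{c_{J'}}$ are compatible on the intersection of their domains, because $\Lambda$ is dense in that open subgroup. This intersection contains $D$. So the automorphisms just found are compatible with each other, and they define an automorphism of the limit (\ref{limit}). The restriction of $f_c$ to $D$ is the projection followed by this automorphism. Thus $f_c(D)=D/T_J$. Since $f_c$ is the identity modulo $D$, it is surjective.

By Lemma \ref{lift}, $c$ lifts to a $\Lambda_J$-cocycle with values in $D$. We let $c_J$ be the reduction of this lift modulo $N_J$. This completes the induction.

Since $D=\varprojlim_J D/N_J$, the $c_J$ define a map $c_\infty:\HH\times\HH\to D$. By (ii) it satisfies the cocycle identities for the whole of $\Lambda$. So
$$\phi(\lambda)=c_\infty(o,\lambda o)\,\lambda$$
is a homomorphism $\Lambda\to G$. It maps $H\cap\Lambda$ into the profinite group $H$. Hence it is continuous for the topology induced by $G$, and it extends to a continuous endomorphism of $G$. This endomorphism is the identity on $G/D$, and by Lemma \ref{degree} it restricts to an automorphism of the open subgroup $H\supset D$. It is therefore a topological automorphism of $G$.

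On $H$ it agrees with $f_{c_0}$ modulo $N_{\{0\}}$. This is a perfect subgroup of $U$, so it lies in $[U,U]$. Finally $f_{c_0}$ is the identity on $H/U$, so $\phi(U)=U$.
\end{proof}

\section{Non-congruence groups}

Let $Y=\HH/(U\cap\Lambda)$. It is an unramified $S$-cover of the curve $\HH/(H\cap\Lambda)$, whose genus we call $g$. Put $\ell=17$. This prime does not divide $|S|$ and splits in $\Q(\sqrt{-2})$. So the maximal abelian pro-$\ell$ quotient $H_1(Y,\Z_\ell)$ of $U$ has direct summands $V$ and $V'$, the isotypic parts for $\vartheta$ and $\bar\vartheta$. They are dual to each other under the intersection form. The Chevalley--Weil formula reads
\begin{equation}\label{CW}
H^0(Y,\Omega^1)\cong\C\oplus\C[S]^{g-1},
\end{equation}
so both have rank $d=200(g-1)$. We now compare the actions of $\aut(G)$ and of the Galois group on $V$ and $V'$.

\subsection{Automorphisms acting by scalars}

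\begin{proposition}\label{scalars}
For every $t\in\Z_\ell^*$ there is a topological automorphism $\phi_t$ of $G$ that preserves $U$ and acts on $V$ as $t$ and on $V'$ as $t^{-1}$.
\end{proposition}

\begin{proof}
The kernel of $U\to V$ is normal in $H$. By the Schur--Zassenhaus theorem we obtain an epimorphism $\theta:H\to V\rtimes S$ lifting $\rho$. The normal subgroup $\theta(D)$ maps onto $S$, so it contains $[V,S]=V$ and is the whole group. With $N=D\cap\ker\theta$ we get
$$H/N\cong H/D\times(V\rtimes S),\qquad D/N\cong V\rtimes S .$$
The part of $H^2(V\rtimes S,\C^*)$ prime to $\ell$ vanishes because $S$ has trivial Schur multiplier. The $\ell$-part is dual to the module of $S$-coinvariants of $\bigwedge^2V$, which is zero because $\vartheta\ne\bar\vartheta$ and $\ell\nmid|S|$. So $N=[N,D]$ by (P2).

Let $f:H\to H/N$ be the projection followed by the automorphism that multiplies $V$ by $t$ and fixes $H/D$ and $S$. The group $H\cap\Lambda$ acts freely on $\HH$. So we can define $\mu$ by (\ref{mu}), taking $\mu=1$ on a set of orbit representatives containing $o$. This gives a cocycle $c$ with $f_c=f$ and with values in $V=(D\cap B)/N$. By Lemma \ref{lift} it lifts to a cocycle $c_0$ with values in $D$, and hence in $D\cap B$. Let $\phi_t$ be the automorphism given by Theorem \ref{extension}.

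Then $\phi_t$ is the identity on $H/U$. So it commutes with $S$ on $H_1(Y,\Z_\ell)$, and it acts on $V$ as $t$. It acts trivially on the abelianisation of $H$, hence on $H^2(H,\Z_\ell)$, and hence on $H^2(U,\Z_\ell)$. Thus it preserves the intersection form, and it acts on $V'$ as $t^{-1}$.
\end{proof}

\subsection{A determinant relation for the Galois action}

Arithmetic curves are defined over number fields \cite[Proposition 12]{DG}. Fix a model of $Y$, with its action of $S$, over a number field $F$.

\begin{lemma}\label{determinant}
After replacing $F$ by a finite extension, every $\sigma\in\Gal(\C/F)$ satisfies $\det(\sigma|V)=\det(\sigma|V')$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the abelian subvariety of the Jacobian of $Y$ cut out by $\vartheta+\bar\vartheta$. The centre $E=\Q(\sqrt{-2})$ of the corresponding factor of $\Q[S]$ acts on $\mathcal P$ up to isogeny. Its two eigenspaces on the rational Tate module are $V\otimes\Q_\ell$ and $V'\otimes\Q_\ell$. By (\ref{CW}), its two eigenspaces on $H^{1,0}(\mathcal P)$ both have dimension $d/2$.

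It follows that the subspace $\bigwedge_E^dH^1(\mathcal P,\Q)$ of $H^d(\mathcal P,\Q)$ consists of Hodge classes \cite[Proposition 4.4]{De}. Hodge classes on an abelian variety are absolute Hodge classes, and the Galois group acts on these, after the Tate twist by $d/2$, through a finite quotient \cite[Theorem 2.11 and Proposition 2.9]{De}. Over $\Q_\ell$ our subspace is the dual of $\det V\oplus\det V'$. So on an open subgroup both determinants equal the $(d/2)$-th power of the cyclotomic character.
\end{proof}

\begin{theorem}\label{failure}
Let $\Gamma_0$ be a congruence surface group.
\begin{enumerate}
\item For every $m$ there are finite index subgroups $\Gamma_1,\dots,\Gamma_m$ of $\Gamma_0$ with isomorphic Belyaev pairs, such that no two of the curves $X_{\Gamma_i}$ are Galois conjugate.
\item The Galois automorphisms have infinite index in the group of topological automorphisms of $\overline{\com(\Gamma_0)}$.
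\end{enumerate}
\end{theorem}

\begin{proof}
Fix an isomorphism of $\Z_\ell$-modules $u:V\to V'$. For $x\in U$ let $x_V$ and $x_{V'}$ be its images in $V$ and $V'$. For $n\ge1$ and $s\in1+\ell\Z_\ell$ put
$$U_{s,n}=\{x\in U:\ x_{V'}\equiv s\,u(x_V)\pmod{\ell^n}\}.$$
For fixed $n$ these are $\ell^{n-1}$ distinct open subgroups of $\widehat\Gamma_0$, each of $\ell$-power index in $U$. We have $\phi_t(U_{1,n})=U_{t^{-2},n}$, and every $s$ is a square. So they all lie in one orbit of $\aut(G)$, and the surface groups $U_{s,n}\cap\Lambda$ have isomorphic Belyaev pairs.

We claim that the number of these subgroups in one $\widetilde G$-orbit is bounded independently of $n$. Suppose that $\alpha\in\widetilde G$ carries $U_{s,n}$ to $U_{s',n}$. By Proposition \ref{rigid} it preserves $C$, and hence $R$. Now $R\cap U_{s,n}$ has $\ell$-power index in $B$. So $B$ is the only normal subgroup of $R$ with quotient $S$ that contains $R\cap U_{s,n}$, since a second one would make that index divisible by $|S|$. The same holds for $s'$. Hence $\alpha$ preserves $B$. It then preserves $H=N_G(B)$, and also $U$, which is the centraliser of $R/B$ in $H$.

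So $\alpha$ restricts to an element of the group $\mathcal A$ of automorphisms of the field $\C(Y)$ that preserve $\C$. This group acts on $H_1(Y,\Z_\ell)$. Since $\aut(Y)$ is finite and $F$ is a number field, $\mathcal A$ contains $\Gal(\C/F)$ as a subgroup of some finite index $e$. If $\sigma\in\Gal(\C/F)$ carries $U_{s,n}$ to $U_{s',n}$, then
$$s\,(\sigma|V')\circ u\equiv s'\,u\circ(\sigma|V)\pmod{\ell^n}.$$
Taking determinants and using Lemma \ref{determinant}, we find $s^d\equiv s'^d\pmod{\ell^n}$. For given $s$ this has at most $d$ solutions $s'$ modulo $\ell^n$. So a $\widetilde G$-orbit contains at most $de$ of our subgroups, as claimed.

Thus a single orbit of $\aut(G)$ contains at least $\ell^{n-1}/(de)$ orbits of $\widetilde G$. Letting $n$ tend to infinity proves (2). By the end of \S\ref{setup} it also proves (1).
\end{proof}

\subsection{Final result}

Since arithmetic curves are defined over number fields, we may state our conclusions for the absolute Galois group.

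\begin{theorem}
The action of $\Gal(\overline\Q/\Q)$ on conjugacy classes of arithmetic surface groups $\Gamma$ has the following properties.
\begin{enumerate}
\item The isomorphism class of $\overline{\com(\Gamma)}$ is a complete invariant of the orbit of the commensurability class of $\Gamma$.
\item If $\Gamma$ is a congruence group, the isomorphism class of $(\overline{\com(\Gamma)},\widehat\Gamma)$ is a complete invariant of the orbit of $\Gamma$.
\item In every commensurability class, the number of orbits of non-congruence groups sharing one Belyaev pair is unbounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) are Theorems \ref{classes} and \ref{congruence}. Part (3) follows from Theorem \ref{failure}, because every commensurability class contains a congruence surface group. For $m\ge2$ the groups produced there are non-congruence by (2).
\end{proof}

We have not determined which individual non-congruence groups are still characterised, up to Galois conjugation, by their Belyaev pair.

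\end{document}
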